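\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mp}{\mathcal{M}_+}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\hd}{\mathcal{H}}
\newcommand{\sct}{\mathrm{s}}
\newcommand{\dtc}{\mathrm{d}}
\newcommand{\wto}{\stackrel{*}{\rightharpoonup}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
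\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of $\Gamma$-convergence for optimal transport regularized PET reconstruction from Poisson data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic positron emission tomography (PET) estimates a moving tracer distribution from the points of a Poisson process.
Mauritz and Wirth showed that a reconstruction functional with Benamou--Brenier regularization $\Gamma$-converges almost surely as the intensity $q$ of this process grows.
We give a short, self-contained proof that treats all regimes of detector size, time binning and regularization weight together.
It combines an elementary bound for Poisson cell counts with a bound on the temporal variation of the predicted signal.
It also needs weaker hypotheses: the condition $\beta q\to\infty$ on the weight $\beta$ relaxes to $\beta q^2\to\infty$, and the discretizations need not be nested or quasiuniform.
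\end{abstract}

\section{Introduction}
In many inverse problems the data are random events, and one wants the reconstruction to approach the truth once many events have been recorded.
Positron emission tomography (PET) is a typical case.
Each decay of a radioactive tracer sends out two photons, which hit the scanner wall at two points.
These points and the time of arrival make up a coincidence, and the coincidences form a Poisson point process (PPP).

If the tracer moves, different coincidences stem from different configurations, so the reconstruction has to link different times.
The model of \cite{SSW,MSW} does this by optimal transport.
Given the sum $E$ of Dirac masses at the coincidences, it minimizes
\begin{equation}\label{eq:intro}
\norm{A\rho}-\frac1q\int\log(B^u\rho)\dd E+\beta\min_\eta S(\rho,\eta)
\end{equation}
over measures $\rho$ in spacetime.
The operator $A$ gives the expected distribution of coincidences.
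Its variant $B^u$ weights scattered photons by a factor $u$ and averages over detector pairs and $N$ time bins.
The regularizer $S$ is the Benamou--Brenier action \cite{BB} of $\rho$ and a momentum $\eta$.
The data have intensity $qA\rho^\dagger$, where $\rho^\dagger$ is the ground truth.

Vanishing noise limits for transport regularization were studied in \cite{BF} for deterministic data, and in \cite{LZKS} for sampled data and an entropic penalty.
For \eqref{eq:intro}, Mauritz and Wirth \cite{MW} proved almost sure $\Gamma$-convergence as $q\to\infty$ while the other parameters vary with $q$.
Theirs is the only earlier proof we know of.
It uses a concentration inequality for suprema of Poisson integrals, a case-dependent coarsening of bins and detectors, and a recovery sequence built from two mollifications and optimal transport maps.

The main difficulty is that $\log(B^u\rho)$ may oscillate in time and adapt to the data, so weak convergence of $E/q$ does not suffice.
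In \cite{MW} this oscillation is made uniformly small on each coarsened bin.
We observe that it only has to be small on average, and that its sum over any family of disjoint time intervals is of order at most $\min\{N,\beta^{-1/2}\}$.
This one bound replaces the case distinctions.

\subsection{Contributions of the article}
Our main result is Theorem~\ref{thm:main}, which contains both $\Gamma$-convergence theorems \cite[Thms.\,5.2 and 5.6]{MW}.
The proof uses no statement from \cite{MW,MSW} and relies on textbook facts only.
\begin{itemize}
\item In Section~\ref{sec:PPP} we obtain the convergence theorem for Poisson cell counts \cite[Thm.\,2.3]{MW}, with its full rates, from the moment generating function of the Poisson distribution.
\item In Section~\ref{sec:BB} we show that the action controls variation in time.
We also write down an explicit recovery sequence, which freezes the measure on short intervals and contracts it to a point at their ends.
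No transport maps are needed.
\item In Section~\ref{sec:forward} we express the binned forward operator as an integral operator followed by an orthogonal projection.
This covers the four discretization regimes of \cite{MW} together.
\item In Section~\ref{sec:Gamma} we prove a uniform law of large numbers for the data term.
It yields the $\Gamma$-convergence and then the convergence of minimizers to the ground truth.
\end{itemize}
From \cite{MW} we keep the idea of splitting the data term into its mean and a fluctuation, and of estimating the latter on auxiliary cells.
Other borrowed ideas are credited where they occur.
The rates in flat and Wasserstein distance from \cite[Cor.\,2.5, Lemma~3.4]{MW} are not needed here and are not reproved.

\subsection{Preliminaries and notation}
The tracer lives in a compact convex set $D\subset\R^3$ with $0\in D$.
The scanner is a compact convex set $\Dc\supset D$ with smooth boundary and $\operatorname{dist}(D,\partial\Dc)\ge\delta>0$.
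Random objects are printed in bold and their realizations in normal type.
The following symbols are used throughout.
\begin{center}
\begin{tabular}{@{}lp{12.5cm}@{}}
$\Mp(X)$, $\norm{\cdot}$ & Finite nonnegative Borel measures on $X$, and their total mass.\\
$\Mc$ & Measures in $\Mp([0,T]\times D)$ whose time marginal is a multiple of Lebesgue measure.\\
$Y$, $\sigma$ & $Y=\partial\Dc\times\partial\Dc$ with the surface measure $\sigma=\hd^2\otimes\hd^2$.\\
$\nu$ & The measure $\mathrm dt\otimes\sigma$ on $[0,T]\times Y$.\\
$\osc_CF$ & $\sup_CF-\inf_CF$.\\
$\Var g$ & Pointwise total variation of $g\colon[0,T]\to\R$.
\end{tabular}
\end{center}
Mass and time marginal are weakly-* continuous, so $\Mc$ is weakly-* closed.
We disintegrate $\rho\in\Mc$ as $\mathrm dt\otimes\rho_t$ with $\rho_t(D)=\norm\rho/T$ for all $t$.
The relation $a\lesssim b$ means $a\le cb$ with a constant that depends neither on the running indices nor on $\rho$, and $a\simeq b$ means $a\lesssim b\lesssim a$.

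Consider a finite Borel measure on a compact metric space, and a finite Borel partition into cells of positive measure.
The associated \emph{averaging operator} replaces a function by its mean on each cell.
It is an orthogonal projection in $L^2$ and preserves constant upper and lower bounds.
If the largest cell diameter tends to zero, these operators converge strongly to the identity in $L^2$.
Indeed, this holds on the dense set of continuous functions, by uniform continuity.

\section{Poisson point processes}\label{sec:PPP}
Let $\lambda$ be a finite measure on a measurable space $X$, and let $0<q_1\le q_2\le\dots\to\infty$.
Let $\bm E_n$ be a PPP with intensity $q_n\lambda$.
Thus $\bm E_n(C)$ is Poisson distributed with mean $q_n\lambda(C)$, and disjoint sets have independent counts.
We call the sequence \emph{coupled} if $\bm E_n(C)=\bm N(C\times[0,q_n])$ for a single PPP $\bm N$ on $X\times[0,\infty)$ whose intensity is the product of $\lambda$ and Lebesgue measure.
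For a finite measurable partition $\Cc$ of $X$ put
\[
\bm Z_n(\Cc)=\sum_{C\in\Cc}\Bigl|\frac{\bm E_n(C)}{q_n}-\lambda(C)\Bigr|.
\]

The next theorem is \cite[Thm.\,2.3]{MW}.
The estimate behind our proof is a Poisson version of the classical bounds for multinomial counts, see \cite{Dev} and the Bretagnolle--Huber--Carol inequality \cite[Prop.\,A.6.6]{VW}.
The grouping into geometric blocks is standard and also appears in \cite{MW}.

\begin{theorem}[Convergence of cell counts]\label{thm:PPP}
Let $r_n>0$ be monotone and bounded, and let $\Cc_n$ be finite measurable partitions of $X$ with $\#\Cc_n\in o(q_nr_n^2)$.
Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\log n\in o(q_nr_n^2)$, or
\item the $\bm E_n$ are coupled, each $\Cc_{n+1}$ refines $\Cc_n$, and $\log\log q_n\in o(q_nr_n^2)$.
\end{enumerate}
Then $\bm Z_n(\Cc_n)/r_n\to0$ almost surely.
\end{theorem}
\begin{proof}
If $\bm X$ is Poisson distributed with mean $a$ and $0\le s\le1$, then
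\[
\mathbb E\,e^{s|\bm X-a|}\le e^{a(e^s-1-s)}+e^{a(e^{-s}-1+s)}\le2e^{as^2}.
\]
Fix $\Lambda>\lambda(X)$.
Multiplying over the independent cells gives
\[
\mathbb E\exp\bigl(sq_n\bm Z_n(\Cc_n)\bigr)\le2^{\#\Cc_n}\exp(\Lambda q_ns^2).
\]
Let $\varepsilon>0$ be so small that $s_n=\varepsilon r_n/(2\Lambda)\le1$ for all $n$.
Markov's inequality with $s=s_n$ yields
\[
\mathbb P\bigl(\bm Z_n(\Cc_n)\ge\varepsilon r_n\bigr)\le\pi_n:=2^{\#\Cc_n}\exp\Bigl(-\frac{\varepsilon^2q_nr_n^2}{4\Lambda}\Bigr).
\]
In case (a) we have $\pi_n\le n^{-2}$ for large $n$, and the Borel--Cantelli lemma gives the claim.

In case (b) we have $\pi_n\le(\log q_n)^{-2}$ for large $n$.
Consider a nonempty block $J_j=\{n\mid2^{j-1}<q_n\le2^j\}$ and its largest element $l$.
The vector $(\bm E_n(C)-q_n\lambda(C))_{C\in\Cc_l}$ has independent centred increments in $n$.
Its convex function $\exp(s_lq_n\bm Z_n(\Cc_l))$ is therefore a submartingale.
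Using Doob's maximal inequality in place of Markov's, we get for large $j$
\[
\mathbb P\Bigl(\max_{n\le l}q_n\bm Z_n(\Cc_l)\ge\varepsilon q_lr_l\Bigr)\le\pi_l\lesssim j^{-2}.
\]
Refining a partition can only increase $\bm Z_n$.
By Borel--Cantelli, almost surely for all large $j$ and all $n\in J_j$,
\[
\bm Z_n(\Cc_n)\le\bm Z_n(\Cc_l)\le2\varepsilon r_l\le2c\varepsilon r_n.
\]
Here $c=\sup_{i\le i'}r_{i'}/r_i$ is finite because $(r_n)$ is positive, monotone and bounded.
Now let $\varepsilon\to0$ along a sequence.
\end{proof}

We pass from counts to integrals by a form of the usual bracketing argument, cf.\ \cite[Sec.\,2.4]{VW}.

\begin{lemma}[From counts to integrals]\label{lem:cells}
For finite measures $\mu,\lambda$, a bounded measurable function $F$ and a finite measurable partition $\Cc$ into nonempty sets,
\[
\Bigl|\int F\dd(\mu-\lambda)\Bigr|\le\sup|F|\sum_{C\in\Cc}|\mu(C)-\lambda(C)|+\sum_{C\in\Cc}\lambda(C)\osc_CF.
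\]
\end{lemma}
\begin{proof}
Let $F_C$ be the $\mu$-mean of $F$ on $C$, or any value of $F$ on $C$ if $\mu(C)=0$.
Then $\int_CF\dd(\mu-\lambda)=F_C\,(\mu(C)-\lambda(C))+\int_C(F_C-F)\dd\lambda$.
Take absolute values and sum over $C$.
\end{proof}

\section{Benamou--Brenier regularization}\label{sec:BB}
A \emph{test function} is a function $\varphi\in C^1(\R\times\R^3)$ that vanishes for $t$ outside a compact subset of $(0,T)$.
The action is $S(\rho,\eta)=\int|v|^2\dd\rho$ if $\rho\in\Mc$, $\eta=v\rho$ with $v\in L^2(\rho)^3$, and the continuity equation
\begin{equation}\label{eq:CE}
\int(\partial_t\varphi+v\cdot\nabla\varphi)\dd\rho=0\qquad\text{for all test functions }\varphi
\end{equation}
holds.
Otherwise $S(\rho,\eta)=\infty$.
We abbreviate $\bar S(\rho)=\inf_\eta S(\rho,\eta)$.
The following duality argument is well known, cf.\ the proof of \cite[Thm.\,8.3.1]{AGS}.

\begin{lemma}[Dual description of $\bar S$]\label{lem:dual}
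For $\rho\in\Mc$ and $s\in[0,\infty)$ we have $\bar S(\rho)\le s$ if and only if
\begin{equation}\label{eq:dual}
\Bigl(\int\partial_t\varphi\dd\rho\Bigr)^2\le s\int|\nabla\varphi|^2\dd\rho\qquad\text{for all test functions }\varphi.
\end{equation}
The infimum defining $\bar S$ is attained, and $\bar S$ is weakly-* lower semi-continuous.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq:CE} and the Cauchy--Schwarz inequality.
Conversely, \eqref{eq:dual} says that $\nabla\varphi\mapsto-\int\partial_t\varphi\dd\rho$ is a well-defined linear functional of norm at most $\sqrt s$ on a subspace of $L^2(\rho)^3$.
Its Riesz representative $v$ satisfies \eqref{eq:CE} and $\int|v|^2\dd\rho\le s$.
The choice $s=\bar S(\rho)$ gives attainment.
Finally, condition \eqref{eq:dual} is closed in $(\rho,s)$, so $\bar S$ has a closed epigraph.
\end{proof}

\begin{lemma}[Variation in time]\label{lem:var}
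Let $\rho\in\Mc$ with $\bar S(\rho)<\infty$, let $\psi\colon D\to\R$ be Lipschitz, and set $g(t)=\int\psi\dd\rho_t$.
If $P$ is the averaging operator of a partition of $[0,T]$ into intervals, then
\[
\Var(Pg)\le\Lip(\psi)\sqrt{\norm\rho\,\bar S(\rho)}.
\]
\end{lemma}
\begin{proof}
The left-hand side is continuous under uniform convergence of $\psi$.
After Lipschitz extension and mollification we may thus assume $\psi\in C^1(\R^3)$ with $|\nabla\psi|\le\Lip(\psi)$.
Let $v$ be optimal for $\bar S(\rho)$.
Testing \eqref{eq:CE} with $\phi(t)\psi(x)$ shows that $g$ has the weak derivative $g'(t)=\int v\cdot\nabla\psi\dd\rho_t$.
So $g$ has an absolutely continuous representative, whose variation is at most $\Lip(\psi)\int|v|\dd\rho\le\Lip(\psi)\sqrt{\norm\rho\bar S(\rho)}$.
By the mean value theorem, the successive values of $Pg$ are values of this representative at successive times.
\end{proof}

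When the weight $\beta$ tends to zero, measures of infinite action must be approximated by measures of finite action.
The growth of the action hardly matters, so a crude construction suffices.

\begin{lemma}[Approximation with finite action]\label{lem:approx}
For $\rho\in\Mc$ and $L\in\N$ there is $\rho^L\in\Mc$ with $\norm{\rho^L}=\norm\rho$ and $\bar S(\rho^L)\le L^4\diam(D)^2\norm\rho$ such that, as $L\to\infty$,
\begin{equation}\label{eq:strong}
\int\psi\dd\rho^L_t\to\int\psi\dd\rho_t\quad\text{in }L^2(0,T)\text{ for every }\psi\in C(D).
\end{equation}
In particular $\rho^L\wto\rho$.
\end{lemma}
\begin{proof}
Put $t_i=iT/L$ for $i=0,\dots,L$, and let $\bar\rho_i$ be the mean of $\rho_t$ over $(t_{i-1},t_i)$.
Define
\[
\chi(t)=\min\Bigl\{1,\,L^2\min_i|t-t_i|\Bigr\},\qquad
\rho^L_t=\bigl(x\mapsto\chi(t)x\bigr)_\#\bar\rho_i\quad\text{for }t\in[t_{i-1},t_i).
\]
Since $D$ is convex and contains $0$, these are measures on $D$, each of mass $\norm\rho/T$.
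As $\chi(t_i)=0$, every test function $\varphi$ and every $x\in D$ satisfy
\[
\int_{t_{i-1}}^{t_i}\bigl(\partial_t\varphi+\chi'(t)\,x\cdot\nabla\varphi\bigr)(t,\chi(t)x)\dd t=\varphi(t_i,0)-\varphi(t_{i-1},0).
\]
Integrate against $\bar\rho_i$ and sum over $i$.
All $\bar\rho_i$ have the same mass, so the right-hand sides telescope to zero.
Hence
\[
\Bigl|\int\partial_t\varphi\dd\rho^L\Bigr|\le L^2\diam(D)\int|\nabla\varphi|\dd\rho^L.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:dual} give the bound on $\bar S(\rho^L)$.

Outside the set $\{\chi<1\}$, which has length at most $2/L$, the function $t\mapsto\int\psi\dd\rho^L_t$ equals the average of $t\mapsto\int\psi\dd\rho_t$ over the intervals $(t_{i-1},t_i)$.
All these functions are bounded uniformly in $L$, and the averages converge in $L^2$.
This proves \eqref{eq:strong}.
Weak-* convergence follows because products $\phi(t)\psi(x)$ span a dense subspace of $C([0,T]\times D)$.
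\end{proof}

\section{PET forward operator}\label{sec:forward}
We use the model of \cite{SSW,MSW,MW}.
A photon pair is scattered with probability $p^\sct$, detected without scattering with probability $p^\dtc$, and lost otherwise.
As in the analysis of \cite{MW}, we assume $p^\sct>0$.
The displacement between decay and photon emission has a Lipschitz probability density $G$ on $\R^3$ that vanishes outside $B_{\delta/2}(0)$.
For $z$ in the interior of $\Dc$ and $v\in S^2$, let $R(z,v)=(a,b)\in Y$ be the points where the oriented line $z+\R v$ enters and leaves $\Dc$.
For $\mu\in\Mp(D)$ set
\[
A^\sct\mu=\frac{\norm\mu}{\sigma(Y)}\,\sigma,\qquad
A^\dtc\mu=R_\#\bigl((G*\mu)\otimes\mathrm{vol}_{S^2}\bigr),\qquad
A^u=up^\sct A^\sct+p^\dtc A^\dtc,\qquad A=A^1,
\]
where $\mathrm{vol}_{S^2}$ is the uniform probability measure.
On $\Mc$ these operators act time by time, $A^u\rho=\mathrm dt\otimes A^u\rho_t$.
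In particular $\norm{A\rho}=(p^\sct+p^\dtc)\norm\rho$.
The following representation is essentially in \cite[Sec.\,4]{MSW}; we include its derivation.

\begin{lemma}[Kernel of the detection operator]\label{lem:kernel}
There is a continuous function $k\colon Y\times D\to[0,\infty)$, Lipschitz in its second argument uniformly in the first, such that $A^\dtc\mu$ has the $\sigma$-density $y\mapsto\int k(y,x)\dd\mu(x)$ for all $\mu\in\Mp(D)$.
\end{lemma}
\begin{proof}
Let $\mathrm n$ be the outer unit normal of $\partial\Dc$.
For fixed $v$, write $z=a+rv$ with $a$ the entry point; then $\mathrm dz=|\mathrm n(a)\cdot v|\dd r\dd\hd^2(a)$.
For fixed $a$, write $v=(b-a)/|b-a|$ with $b$ the exit point; then $\mathrm d\hd^2(v)=|\mathrm n(b)\cdot v|\,|b-a|^{-2}\dd\hd^2(b)$.
These two substitutions give the density formula with
\begin{equation}\label{eq:kernel}
k((a,b),x)=\frac{|\mathrm n(a)\cdot v|\,|\mathrm n(b)\cdot v|}{4\pi|b-a|^2}\int_0^{|b-a|}G(a+rv-x)\dd r,\qquad v=\frac{b-a}{|b-a|},
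\end{equation}
and $k=0$ for $a=b$.
Since $|a-x|\ge\delta$, the integral vanishes for $|b-a|\le\delta/2$.
On $|b-a|\ge\delta/2$ the prefactor is continuous and bounded, and $G$ is Lipschitz.
\end{proof}

With $k^u=up^\sct/\sigma(Y)+p^\dtc k$, we identify $A^u\rho$ with its $\nu$-density
\[
A^u\rho(t,y)=\int_Dk^u(y,x)\dd\rho_t(x).
\]
From now on we fix positive numbers $u_n\to u>0$.
At level $n$, the time bins partition $[0,T]$ into $N_n$ intervals of positive length, and the detectors partition $\partial\Dc$ into finitely many Borel sets of positive area.
Let $\Qc_n$ be the resulting partition of $Y$ into detector pairs.

\begin{assumption}[Discretization]\label{ass}
The time bins are either independent of $n$, or their largest diameter tends to zero.
The same alternative holds for the detectors.
\end{assumption}

The four combinations are the cases (A)--(D) of \cite{MW}.
Let $P_n^{\mathrm{time}}$ and $P_n^{\mathrm{det}}$ average in $t$ over the bins and in $y$ over $\Qc_n$, and put $P_n=P_n^{\mathrm{time}}P_n^{\mathrm{det}}$.
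Define $P_\infty$ by keeping each factor whose partition is fixed and replacing each other factor by the identity.
Then $P_n\to P_\infty$ strongly in $L^2(\nu)$, since this holds on products $\phi(t)\psi(y)$ and all $P_n$ have norm one.
The binned forward operator and its limit are
\[
B_n^{u_n}=P_nA^{u_n},\qquad B_\infty^u=P_\infty A^u.
\]
The kernels $k^{u_n}$ and $k^u$ lie between two positive constants, so pointwise
\begin{equation}\label{eq:bounds}
A\rho\simeq B_n^{u_n}\rho\simeq B_\infty^u\rho\simeq\norm\rho\qquad\text{for }\rho\in\Mc.
\end{equation}

\begin{lemma}[Convergence of the binned operator]\label{lem:conv}
If $\rho_n\wto\rho$ in $\Mc$, then $B_n^{u_n}\rho_n\to B_\infty^u\rho$ weakly in $L^2(\nu)$.
The convergence is strong if $\rho_n$ also tends to $\rho$ in the sense of \eqref{eq:strong}.
\end{lemma}
\begin{proof}
Since $|A^{u_n}\rho_n-A^u\rho_n|\lesssim|u_n-u|\,\norm{\rho_n}\to0$, we may take $u_n=u$.
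The functions $g_n=A^u\rho_n$ are uniformly bounded.
For continuous $\phi$, the integral $\int\phi g_n\dd\nu$ is the $\rho_n$-integral of the continuous function $(t,x)\mapsto\int\phi(t,y)k^u(y,x)\dd\sigma(y)$.
Hence $g_n\to g=A^u\rho$ weakly in $L^2(\nu)$.
Under \eqref{eq:strong} the convergence is strong: take $\psi=k^u(y,\cdot)$ and use dominated convergence in $y$.
The two claims now follow from
\[
\langle P_ng_n,\phi\rangle=\langle g_n,P_n\phi\rangle
\quad\text{and}\quad
\norm{P_ng_n-P_\infty g}_{L^2}\le\norm{g_n-g}_{L^2}+\norm{P_ng-P_\infty g}_{L^2}.\qedhere
\]
\end{proof}

\begin{lemma}[Oscillation of the binned signal]\label{lem:osc}
There is a sequence $e_m\to0$ such that for all $\rho\in\Mc$ and $n\ge m$ the step function $f=B_n^{u_n}\rho$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $\Var f(\cdot,y)\lesssim\min\bigl\{N_n\norm\rho,\sqrt{\norm\rho\bar S(\rho)}\bigr\}$ for all $y\in Y$,
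\item $\osc_Qf(t,\cdot)\le e_m\norm\rho$ for all $t\in[0,T]$ and $Q\in\Qc_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi_y\in C(D)$ be the mean of $k^{u_n}(y',\cdot)$ over all $y'$ in the cell of $\Qc_n$ containing $y$.
Then $\Lip(\psi_y)\lesssim1$, and $f(\cdot,y)$ arises by applying $P_n^{\mathrm{time}}$ to $t\mapsto\int\psi_y\dd\rho_t$.
So Lemma~\ref{lem:var} gives the second bound in (a).
The first holds because $f(\cdot,y)$ has at most $N_n$ steps and obeys \eqref{eq:bounds}.

For fixed detectors, (b) holds with $e_m=0$.
Otherwise let $d_m\to0$ be the supremum of the cell diameters in all $\Qc_n$ with $n\ge m$.
For $y,y'\in Q\in\Qc_m$, the functions $\psi_y$ and $\psi_{y'}$ are means over two cells whose union has diameter at most $3d_m$.
Thus $e_m=\omega(3d_m)/T$ works, where $\omega$ is the modulus of continuity of $k$.
\end{proof}

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:Gamma}
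Fix a ground truth $0\ne\rho^\dagger\in\Mc$ and put $\lambda=A\rho^\dagger$.
Let $0<q_1\le q_2\le\dots\to\infty$, let $\bm E_n$ be a PPP on $[0,T]\times Y$ with intensity $q_n\lambda$, and let $0<\beta_n\to\beta\in[0,\infty)$.
For a realization $(E_n)_n$ and $\rho\in\Mc$ define
\begin{align*}
\En_n(\rho)&=\norm{A\rho}-\frac1{q_n}\int\log(B_n^{u_n}\rho)\dd E_n+\beta_n\bar S(\rho),\\
\En_\infty(\rho)&=\norm{A\rho}-\int\log(B_\infty^u\rho)\dd\lambda+\beta\bar S(\rho),
\end{align*}
with $-\log0=\infty$ and $0\cdot\infty=0$.
Both functionals equal $\infty$ outside $\Mc$.

\begin{theorem}[$\Gamma$-convergence]\label{thm:main}
Let Assumption~\ref{ass} hold.
Suppose that $\log n\in o(q_n)$ or that the $\bm E_n$ are coupled, and that
\begin{equation}\label{eq:cond}
V_n:=\min\{N_n,\beta_n^{-1/2}\}\in o(q_n).
\end{equation}
Then almost surely $\En_n$ $\Gamma$-converges to $\En_\infty$ with respect to weak-* convergence.
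That is, on one event of probability one, every $\rho$ satisfies $\liminf_n\En_n(\rho_n)\ge\En_\infty(\rho)$ for all sequences $\rho_n\wto\rho$, and $\limsup_n\En_n(\rho_n)\le\En_\infty(\rho)$ for some sequence $\rho_n\wto\rho$.
\end{theorem}

\begin{remark}[Comparison of hypotheses]
If $\beta>0$ or the time bins are fixed, then $V_n$ is bounded and \eqref{eq:cond} is automatic.
In the remaining cases, \cite[Thm.\,5.6]{MW} assumes that $\beta_n$ decreases to zero and that $N_n\in o(q_n)$ or $1/\beta_{n+1}\in o(q_n)$.
Either condition implies \eqref{eq:cond}, the second because it gives $\beta_n^{-1/2}\in o(q_n^{1/2})$.
Hence Theorem~\ref{thm:main} contains \cite[Thms.\,5.2 and 5.6]{MW}.
It also allows, for instance, $\beta_n=q_n^{-3/2}$ with arbitrarily fine bins, and it dispenses with the nestedness, quasiuniformity and connectedness required in \cite[Assumption~5.3]{MW}.
\end{remark}

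All randomness is dealt with in the next lemma.
For $\kappa\ge1$ let
\[
\Uc_n(\kappa)=\bigl\{\rho\in\Mc\bigm|\kappa^{-1}\le\norm\rho\le\kappa,\ \beta_n\bar S(\rho)\le\kappa\bigr\}.
\]

\begin{lemma}[Uniform law of large numbers]\label{lem:LLN}
Under the hypotheses of Theorem~\ref{thm:main}, almost surely $\norm{E_n}/q_n\to\norm\lambda$ and, for every $\kappa\ge1$,
\[
\sup_{\rho\in\Uc_n(\kappa)}\Bigl|\int\log(B_n^{u_n}\rho)\dd\Bigl(\frac{E_n}{q_n}-\lambda\Bigr)\Bigr|\to0.
\]
\end{lemma}
\begin{proof}
Since $q_n$ increases to infinity, \eqref{eq:cond} implies $W_n:=\max_{j\le n}V_j\in o(q_n)$.
Let $L_n$ be the smallest number among $1,2,4,\dots$ with $L_n\ge\sqrt{W_nq_n}$.
Then $L_n$ is nondecreasing, $V_n/L_n\to0$ and $L_n/q_n\to0$.

Split $[0,T]$ into $L_n$ intervals $I$ of equal length, closed on the left, and let $\Cc_{n,m}$ consist of the cells $I\times Q$ with $Q\in\Qc_m$.
For fixed $m$ these partitions are nested in $n$ and have $o(q_n)$ cells.
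Theorem~\ref{thm:PPP} with $r_n=1$ shows that almost surely
\[
Z_n(\Cc_{n,m})\xrightarrow{n\to\infty}0\qquad\text{for every }m\in\N.
\]
Fix such a realization.
The first claim follows from $\bigl|\norm{E_n}/q_n-\norm\lambda\bigr|\le Z_n(\Cc_{n,1})$.

Let $n\ge m$, $\rho\in\Uc_n(\kappa)$ and $F=\log(B_n^{u_n}\rho)$.
The constants below may depend on $\kappa$, but not on $n$, $m$ or $\rho$.
By \eqref{eq:bounds}, $B_n^{u_n}\rho$ takes values in a fixed compact subinterval of $(0,\infty)$, on which the logarithm is bounded and Lipschitz.
So $|F|\lesssim1$.
Choose a point $y_Q$ in each $Q\in\Qc_m$.
Lemma~\ref{lem:osc} gives
\[
\osc_{I\times Q}F\lesssim\osc_IF(\cdot,y_Q)+e_m,\qquad
\sum_I\osc_IF(\cdot,y_Q)\le\Var F(\cdot,y_Q)\lesssim V_n.
\]
Moreover $\lambda(I\times Q)\lesssim\sigma(Q)/L_n$, because $\lambda$ has a bounded density.
Lemma~\ref{lem:cells} therefore yields
\[
\Bigl|\int F\dd\Bigl(\frac{E_n}{q_n}-\lambda\Bigr)\Bigr|\lesssim Z_n(\Cc_{n,m})+\frac{V_n}{L_n}+e_m.
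\]
The right-hand side does not involve $\rho$.
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which the conclusions of Lemma~\ref{lem:LLN} hold.
By \eqref{eq:bounds} there is $c>0$ with
\[
\En_n(\rho)\ge(p^\sct+p^\dtc)\norm\rho-\frac{\norm{E_n}}{q_n}\log(c\norm\rho)+\beta_n\bar S(\rho)\qquad\text{for }\rho\in\Mc.
\]
We have $\norm{E_n}/q_n\to\norm\lambda>0$.
Uniformly for large $n$, the sum of the first two terms is thus bounded below and tends to infinity as $\norm\rho\to0$ or $\norm\rho\to\infty$.
Consequently, for every $b\in\R$ there is $\kappa$ with
\begin{equation}\label{eq:coercive}
\{\En_n\le b\}\subset\Uc_n(\kappa)\qquad\text{for all large }n.
\end{equation}

Next, consider any sequence or subsequence $\rho_n\in\Uc_n(\kappa)$ with $\rho_n\wto\rho$.
Then $0\ne\rho\in\Mc$.
By \eqref{eq:bounds}, the functions $f_n=B_n^{u_n}\rho_n$ and $f=B_\infty^u\rho$ lie between two positive constants.
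Lemma~\ref{lem:LLN} gives
\begin{equation}\label{eq:det}
\En_n(\rho_n)=\norm{A\rho}-\int\log f_n\dd\lambda+\beta_n\bar S(\rho_n)+o(1).
\end{equation}

\paragraph{liminf inequality.}
Let $\rho_n\wto\rho$.
We may assume $\liminf_n\En_n(\rho_n)<\infty$ and pass to a subsequence realizing this lower limit.
By \eqref{eq:coercive}, the expansion \eqref{eq:det} applies.
Concavity of the logarithm gives
\[
-\int\log f_n\dd\lambda\ge-\int\log f\dd\lambda-\int(f_n-f)\,\frac{A\rho^\dagger}{f}\dd\nu.
\]
The last integral tends to zero by Lemma~\ref{lem:conv}, since $A\rho^\dagger/f$ is bounded.
Furthermore $\liminf_n\beta_n\bar S(\rho_n)\ge\beta\bar S(\rho)$, trivially if $\beta=0$ and by Lemma~\ref{lem:dual} if $\beta>0$.
Hence $\liminf_n\En_n(\rho_n)\ge\En_\infty(\rho)$.

\paragraph{limsup inequality.}
We may assume $\En_\infty(\rho)<\infty$, so that $0\ne\rho\in\Mc$.
If $\beta>0$, take $\rho_n=\rho$.
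If $\beta=0$, take $\rho_n=\rho^L$ from Lemma~\ref{lem:approx} with $L=\lceil\beta_n^{-1/5}\rceil$, so that $\beta_nL^4\to0$.
In both cases $\rho_n\wto\rho$, $\norm{\rho_n}=\norm\rho$ and $\beta_n\bar S(\rho_n)\to\beta\bar S(\rho)<\infty$.
Thus \eqref{eq:det} applies.
By Lemma~\ref{lem:conv}, $f_n\to f$ strongly in $L^2(\nu)$, and so $\int\log f_n\dd\lambda\to\int\log f\dd\lambda$.
Hence $\En_n(\rho_n)\to\En_\infty(\rho)$.
\end{proof}

We finish by deducing \cite[Cors.\,5.10 and 5.12]{MW} under the present hypotheses.
The arguments are the standard ones, and the Fourier step follows \cite[Lemma~5.11]{MW}.

\begin{corollary}[Convergence of minimizers]\label{cor:min}
Under the hypotheses of Theorem~\ref{thm:main}, almost surely every sequence of minimizers $\rho_n$ of $\En_n$ is weakly-* relatively compact, its limit points minimize $\En_\infty$, and $\En_n(\rho_n)\to\min\En_\infty$.
\end{corollary}
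\begin{proof}
The limsup inequality gives $\limsup_n\En_n(\rho_n)\le\inf\En_\infty\le\En_\infty(\mathrm dt\otimes\delta_0)<\infty$.
By \eqref{eq:coercive} the masses $\norm{\rho_n}$ are bounded, which gives compactness.
Along any subsequence with a limit $\rho$, the liminf inequality yields
\[
\En_\infty(\rho)\le\liminf\En_n(\rho_n)\le\limsup\En_n(\rho_n)\le\inf\En_\infty.\qedhere
\]
\end{proof}

\begin{corollary}[Recovery of the ground truth]
Suppose in addition that $p^\dtc>0$, $u=1$, $\beta=0$, and that the diameters of both bins and detectors tend to zero.
Then almost surely every sequence of minimizers converges weakly-* to $\rho^\dagger$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:min} it suffices to show that $\rho^\dagger$ is the only minimizer of $\En_\infty$.
On $\Mc$ we now have $\En_\infty(\rho)=\int(A\rho-h\log A\rho)\dd\nu$ with $h=A\rho^\dagger>0$.
The function $s\mapsto s-h\log s$ has the unique minimizer $s=h$, so every minimizer $\rho$ satisfies $A\rho=A\rho^\dagger$.
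Then $\norm\rho=\norm{\rho^\dagger}$, the scatter parts cancel, and $A^\dtc\rho_t=A^\dtc\rho_t^\dagger$ for almost every $t$.

Fix such a $t$ and put $\mu=\rho_t-\rho^\dagger_t$.
By continuity, $\int k(y,x)\dd\mu(x)=0$ for all $y\in Y$.
The prefactor in \eqref{eq:kernel} is positive on every chord through the interior of $\Dc$, and this interior contains the support of $G*\mu$.
Hence $G*\mu$ integrates to zero along every line.
Computing its Fourier transform at $\xi\in\R^3$ by integrating first in a direction orthogonal to $\xi$, we find $\hat G(\xi)\hat\mu(\xi)=0$.
Since $\hat G$ is continuous and $\hat G(0)=1$, the transform $\hat\mu$ vanishes near the origin.
It is real analytic because $\mu$ has compact support, so $\mu=0$.
\end{proof}

\end{document}
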